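\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{Conformal Dimension of Boundaries of Relatively Hyperbolic Groups with Elementary Splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
$\Box$\par\addvspace{12pt}}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\maketitle

\begin{abstract}
The Ahlfors regular conformal dimension of the Bowditch boundary of a relatively hyperbolic pair $(G,\mathcal P)$ is finite exactly when the members of $\mathcal P$ are virtually nilpotent. Carrasco and Mackay computed this dimension for hyperbolic groups that split over elementary subgroups. We solve the corresponding problem for relatively hyperbolic groups.

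If $G$ splits as a finite graph of groups with elementary edge groups, then the conformal dimension of $\partial(G,\mathcal P)$ is the largest of the growth degrees of the peripheral subgroups and the conformal dimensions of the boundaries of the vertex groups. We also show that, apart from the distinction between $0$ and $1$, this number is the same for all virtually nilpotent peripheral structures on $G$. As applications we characterize the boundaries of conformal dimension one, compute the dimension for limit groups, and compare limit sets of isomorphic geometrically finite Kleinian groups.
\end{abstract}

\section{Introduction}\label{Intro}

We begin with our main result. In it, $\Cdim$ is Ahlfors regular conformal dimension.

\begin{theorem}\label{main}
Suppose:

1) $G$ is finitely generated, is not virtually nilpotent, and is hyperbolic relative to a nonempty finite collection $\mathcal P$ of infinite, finitely generated, virtually nilpotent subgroups. Let $D(\mathcal P)$ be the largest degree of polynomial growth of a member of $\mathcal P$.

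2) $G$ is the fundamental group of a finite graph of groups whose edge groups are virtually nilpotent (possibly finite).

3) $V_1,\ldots,V_k$ are the vertex groups that are not virtually nilpotent, and $\mathcal P_i$ is the peripheral structure that $\mathcal P$ induces on $V_i$.

Then
$$\Cdim\partial(G,\mathcal P)=\max\{D(\mathcal P),\ \Cdim\partial(V_1,\mathcal P_1),\ldots,\Cdim\partial(V_k,\mathcal P_k)\}.$$
The formula also holds with each $\partial(V_i,\mathcal P_i)$ replaced by the limit set of $V_i$ in $\partial(G,\mathcal P)$.
\end{theorem}

Call $(G,\mathcal P)$ a {\it nilpotent pair} if it satisfies $1)$, except that $\mathcal P$ may be empty. Put $D(\emptyset)=1$. The same method gives two more theorems. In the second, $\Cdim_H$ is Pansu's conformal Hausdorff dimension.

\begin{theorem}\label{indep}
If $(G,\mathcal P)$ and $(G,\mathcal P')$ are nilpotent pairs, then
$$\max\{1,\Cdim\partial(G,\mathcal P)\}=\max\{1,\Cdim\partial(G,\mathcal P')\}.$$
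\end{theorem}

\begin{theorem}\label{haus}
If $(G,\mathcal P)$ is a nilpotent pair and $\mathcal P\ne\emptyset$, then
$$\Cdim\partial(G,\mathcal P)=\max\{D(\mathcal P),\ \Cdim_H\partial(G,\mathcal P)\}.$$
\end{theorem}

\begin{corollary}\label{one}
Let $(G,\mathcal P)$ be a nilpotent pair with $\mathcal P\neq\emptyset$. Then $\Cdim\partial(G,\mathcal P)=1$ if and only if $G$ is hyperbolic and $\Cdim\partial G\le1$. When $G$ has no $2$-torsion, this happens if and only if each member of $\mathcal P$ is 2-ended and $G$ has a finite hierarchy of splittings over virtually cyclic groups that ends in virtually cyclic and virtually Fuchsian groups.
\end{corollary}

\begin{corollary}\label{limit}
If $G$ is a non-abelian, non-hyperbolic limit group and $\mathcal P$ represents its maximal non-cyclic abelian subgroups, then $\Cdim\partial(G,\mathcal P)$ is the largest rank of an abelian subgroup of $G$.
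\end{corollary}

\begin{corollary}\label{klein}
Let $\Lambda$ and $\Lambda'$ be the limit sets of non-elementary, geometrically finite, discrete groups of isometries of $\mathbb H^n$ and $\mathbb H^m$. If the groups are isomorphic, then $\max\{1,\Cdim\Lambda\}=\max\{1,\Cdim\Lambda'\}$.
\end{corollary}

The isomorphism in Corollary \ref{klein} need not preserve parabolics, and $\Lambda$ need not be homeomorphic to $\Lambda'$.

Nothing is lost by assuming nilpotence in $1)$. If some peripheral subgroup is not virtually nilpotent then $\partial(G,\mathcal P)$ is not doubling (\cite{MS20}, Proposition 4.5; see also \cite{DY05}), so its conformal dimension is infinite. Given $1)$, hypothesis $2)$ says that the edge groups are elementary. The boundary may be disconnected or have cut points, and the peripheral subgroups need not be conjugate into vertex groups. The term $D(\mathcal P)$ cannot be dropped. Amalgamate the free group on $\{a,b\}$ with $\mathbb Z^n$ by identifying $[a,b]$ with a basis vector. The boundary of the free vertex group is a circle, while the whole boundary has conformal dimension $n$.

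For hyperbolic groups, M. Bonk and B. Kleiner (\cite{BK05}, Question 6.1) asked which boundaries have conformal dimension one. After partial results of M. Carrasco \cite{Car14}, Carrasco and J. Mackay \cite{CM22} proved the hyperbolic version of Theorem \ref{main}, and with it answered the question for groups without $2$-torsion. This is the closest earlier work, and Corollary \ref{one} answers the relative form of the question in the same generality. S. Eriksson-Bique \cite{EB24} proved $\Cdim=\Cdim_H$ for a class of quasiself-similar spaces, and Theorem \ref{haus} is the counterpart for boundaries with cusps. E. Field, R. Gupta, R. Lyman and E. Stark \cite{FGLS} bound $\Cdim_H$ for the Bowditch boundaries of certain Coxeter groups. We know of no earlier splitting formula with $\mathcal P\ne\emptyset$.

The argument of \cite{CM22} constructs weight functions, and uses approximate self-similarity of the boundary and linear connectivity of its components. Both properties can fail near a parabolic point. The lower bound in Theorem \ref{main} is not automatic either. A member of $\mathcal P_i$ may be distorted in $G$, and then the inclusion of cusped spaces is not a quasi-isometric embedding.

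We work with measures instead of weights. If $D(\mathcal P)<p<\Cdim\partial(G,\mathcal P)$, we produce a random continuum in the boundary whose probabilities of meeting the balls of a net, taken over all scales at once, lie in $\ell^{p/(p-1)}$. This continuum almost surely misses any given countable set. It therefore misses the parabolic points and the limit points of edge groups, and so it lies in the limit set of a vertex group. We then show that the summability condition can be read from the topological action of $G$ on its boundary. This lets us move random continua between boundaries that are not quasisymmetric.

The corollaries are deduced in \S\ref{Known}. Conformal dimension and combinatorial modulus are recalled in \S\ref{CD}, and \S\ref{Diffuse} treats random chains and continua in an arbitrary compact doubling space. Section \ref{Cusped} contains the estimates we need in horoballs, and the lower bound by $D(\mathcal P)$. The random continuum is constructed in \S\ref{Exist}, and its dynamical description is in \S\ref{Equiv}. Section \ref{Tree} locates continua in the Bass-Serre tree. The three theorems are assembled in \S\ref{Proof}, and \S\ref{Q} records what remains open for $\Cdim_H$.

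\section{Connections to the Hyperbolic Case}\label{Known}

\begin{theorem} (\cite{CM22}, Theorem 1.1 and Corollary 1.2) \label{CM}
Let $G$ be a hyperbolic group that is not virtually free. If $G$ is a finite graph of groups with virtually cyclic edge groups, then $\Cdim\partial G$ is the largest of $1$ and the conformal dimensions of the boundaries of the infinite vertex groups. If $G$ has no $2$-torsion, then $\Cdim\partial G=1$ if and only if $G$ has a hierarchy as in Corollary \ref{one}.
\end{theorem}

We use this theorem only for the corollaries.

\begin{theorem} (\cite{Osi06}, Theorem 2.40; \cite{Yan14}, \S4) \label{pinch}
Let $(G,\mathcal P)$ be a nilpotent pair, and let $\mathcal P_0$ consist of the members of $\mathcal P$ that are not 2-ended. Then $G$ is hyperbolic relative to $\mathcal P_0$, and there is an equivariant continuous surjection $\psi:\partial(G,\mathcal P_0)\to\partial(G,\mathcal P)$. The fiber over a parabolic point with 2-ended stabilizer has two points. Every other fiber is a single point.
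\end{theorem}

\begin{proof} (of Corollary \ref{one})
If $\Cdim\partial(G,\mathcal P)=1$ then $D(\mathcal P)=1$ by Theorem \ref{haus}. So each member of $\mathcal P$ is 2-ended, and $G$ is hyperbolic by Theorem \ref{pinch}. Theorem \ref{indep} with $\mathcal P'=\emptyset$ now gives both directions of the first assertion. A virtually free group has conformal dimension $0$ and splits with finite vertex groups, so the second assertion follows from the first and Theorem \ref{CM}.
\end{proof}

\begin{proof} (of Corollary \ref{limit})
Limit groups are hyperbolic relative to their maximal non-cyclic abelian subgroups \cite{Dah03}. Each has a finite hierarchy of splittings over cyclic groups, with limit groups as vertex groups, that ends in free, free abelian and surface groups (\cite{Sel01}, \S4). Let $n\geq2$ be the largest rank of an abelian subgroup of $G$. We claim that every non-abelian group in the hierarchy has conformal dimension at most $n$, for every peripheral structure making it a nilpotent pair. By Theorem \ref{indep} the choice of structure is immaterial. The claim holds for free and surface groups, and passes up the hierarchy by Theorems \ref{main} and \ref{CM}. Finally $\Cdim\partial(G,\mathcal P)\ge D(\mathcal P)=n$.
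\end{proof}

\begin{proof} (of Corollary \ref{klein})
Each group forms a nilpotent pair with representatives of its maximal parabolic subgroups. A cusp of the convex hull of its limit set is at finite Hausdorff distance from a horoball in a totally geodesic subspace, on whose horospheres the parabolic subgroup acts cocompactly \cite{Bow93}. Thus the hull has constant horospherical distortion, and so is quasi-isometric to the cusped space of the pair \cite{HeH}. The limit set is then quasisymmetric to the Bowditch boundary (\cite{BS07}, Theorem 5.2.17). Apply Theorem \ref{indep}.
\end{proof}

\section{Conformal Dimension and Combinatorial Modulus}\label{CD}

We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for $A\lesssim B\lesssim A$, and $A\approx B$ for $|A-B|\le C$. The constant $C$ depends only on the ambient space, its metric, and parameters that have been fixed. Throughout, $p>1$ and $q=p/(p-1)$. Logarithms have base $2$, and $\log 0=-\infty$.

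A set is {\it $t$-separated} if its points have mutual distances at least $t$. The {\it Assouad dimension} of a metric space is the infimum of those $\sigma$ for which there is a $C$ such that, for $0<t\le1$ and $\Delta>0$, every $t\Delta$-separated set of diameter at most $\Delta$ has at most $Ct^{-\sigma}$ points. The space is {\it doubling} if this dimension is finite.

\begin{definition}
Metrics $\rho,\rho'$ on $Z$ are {\it quasisymmetric} if there is a homeomorphism $\theta$ of $[0,\infty)$ with
$$\rho'(x,y)/\rho'(x,z)\le\theta\big(\rho(x,y)/\rho(x,z)\big)\quad\hbox{for all }x,y,z\hbox{ with }x\ne z.$$
The numbers $\Cdim Z$ and $\Cdim_HZ$ are the infima, over all such $\rho'$, of the Assouad dimension and the Hausdorff dimension of $(Z,\rho')$.
\end{definition}

We have $\Cdim_HZ\le\Cdim Z$, and both are monotone under inclusion. For a compact uniformly perfect space, $\Cdim Z$ equals the Ahlfors regular conformal dimension (\cite{MT10}, Proposition 2.2.6). The boundaries in this paper are uniformly perfect \cite{HeH}.

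For the rest of this section and the next, $(Z,\rho)$ is compact and doubling, with diameter at most $1$. Choose maximal $2^{-n}$-separated sets $Z_0\subset Z_1\subset\cdots$. A {\it cell of level $n$} is a pair $c=(x,n)$ with $x\in Z_n$. Its radius is $r_c=2^{-n}$, and $\kappa B_c$ is the open ball $B(x,\kappa r_c)$. The balls $B_c$ of each level cover $Z$.

Make $Z_m$ into a graph by joining two points when the balls of radius $2\cdot2^{-m}$ about them meet. Adjacent points are less than $4\cdot2^{-m}$ apart. Let $c$ have level $n\le m-2$. A {\it crossing of $c$ at level $m$} is a path of distinct vertices in $Z_m$ that starts in $B_c$ and stops at its first vertex outside $2B_c$. It lies in $3B_c$ and has diameter greater than $r_c$. Define
$$\Mod_p(c,m)=\min\sum_{y\in Z_m}f(y)^p,$$
where $f:Z_m\to[0,\infty)$ runs over the functions with sum at least $1$ on every such crossing. For $k\ge2$ let $M_{p,k}$ be the supremum of $\Mod_p(c,n+k)$ over all $n$ and all cells $c$ of level $n$. It is finite, since $Z$ is doubling.

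\begin{theorem} (\cite{Car13}, \cite{Mur23}) \label{crit}
If $p<\Cdim Z$, then $M_{p,k}$ does not tend to $0$ as $k\to\infty$.
\end{theorem}

The cited papers prove that $\Cdim Z=\inf\{p:\liminf_kM_{p,k}=0\}$, the first for uniformly perfect spaces and the second in general. The result was also obtained by S. Keith and Kleiner. The infimum does not depend on the numerical constants in the definition of a crossing.

\section{Diffuse Measures on Doubling Spaces}\label{Diffuse}

A {\it continuum} is a compact connected set with more than one point. An {\it $s$-chain} is a finite sequence whose consecutive points are at most $s$ apart. We also regard a chain as a finite set.

By a {\it measure} we mean a Borel probability measure $\eta$ on the space of nonempty compact subsets $\gamma$ of $Z$. This space is compact in the Hausdorff metric. For $A\subset Z$ let $\eta[A]$ be the (outer) measure of $\{\gamma:\gamma\cap A\ne\emptyset\}$, and put
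$$E_n(\eta)=\sum_{c\text{ of level }n}\eta[B_c]^q.$$

\begin{definition}
A measure $\eta$ is {\it $p$-diffuse} if it is carried by continua and $\sum_nE_n(\eta)<\infty$.
\end{definition}

\begin{lemma}\label{compare}
Suppose the sets $A_i\subset Z$ have diameter at most $K2^{-n}$, and each ball of radius $2^{-n}$ meets at most $K$ of them. Then $\sum_i\eta[A_i]^q\le CE_n(\eta)$ for every measure $\eta$, where $C$ depends only on $K$, $p$ and $Z$.
\end{lemma}

\begin{proof}
The number $\eta[A_i]$ is at most the sum of $\eta[B_c]$ over the cells of level $n$ with $B_c\cap A_i\neq\emptyset$. By doubling this sum has boundedly many terms, and each cell occurs for at most $K$ values of $i$.
\end{proof}

The second part of the next lemma is a form of the length-volume argument of P. Pansu \cite{Pan89}.

\begin{lemma}\label{lower}
Let $\eta$ be $p$-diffuse.

(i) If $A$ is countable, then $\eta[A]=0$.

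(ii) If $Y\subset Z$ is closed and $\eta\{\gamma\subset Y\}>0$, then $\Cdim_HY\ge p$.
\end{lemma}

\begin{proof}
For each point $z$ we have $\eta[\{z\}]^q\le E_n(\eta)\to0$. This proves (i).

Let $\rho'$ be a metric on $Y$ quasisymmetric to $\rho$, and write $\diam'$ for diameter in $\rho'$. Choose $\alpha>0$ so that the set $\mathcal S$ of continua $\gamma\subset Y$ with $\diam'\gamma\ge\alpha$ has positive measure. Let $\{U_i\}$ be a finite open cover of $Y$. Discard the members that are single points, since they miss every continuum in $Y$.

For each remaining $i$ choose $n$ with $2^{-n-1}<\diam U_i\le2^{-n}$, and a cell $c$ of level $n$ with $B_c\cap U_i\ne\emptyset$. Then $Y_c=Y\cap2B_c$ contains $U_i$, and $\diam Y_c\le8\diam U_i$. By quasisymmetry, $\diam'Y_c\lesssim\diam'U_i$. For $\gamma\in\mathcal S$, the $\rho'$-diameters of the chosen sets $Y_c$ that meet $\gamma$ add up to at least $\alpha$, since $\gamma$ is connected. Summing over the distinct chosen cells,
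$$\alpha\,\eta(\mathcal S)\le\sum_c\diam'(Y_c)\,\eta[2B_c]\lesssim\Big(\sum_i(\diam'U_i)^p\Big)^{1/p}\Big(\sum_c\eta[2B_c]^q\Big)^{1/q}.$$
By Lemma \ref{compare} the last factor is bounded independently of the cover. So $(Y,\rho')$ has positive Hausdorff $p$-measure.
\end{proof}

We now prove an approximate converse. Its ancestor is the theorem of Keith and T. Laakso \cite{KL04} on curve families in weak tangents. The point here is that the bound is on a sum over all levels. A bound for each level separately would not give Lemma \ref{lower}(i).

\begin{theorem}\label{chains}
Suppose $1<p<\Cdim Z$. There is a constant $C$ with the following property. For every $k\ge0$ there are a cell $c$, of some level $n$, and a measure $\eta$ carried by finitely many $2^{-k}r_c$-chains, such that each of these chains lies in $3B_c$ and has diameter at least $r_c$, and
$$\sum_{j=0}^kE_{n+j}(\eta)\le C.$$
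\end{theorem}

\begin{proof}
Fix $p'$ with $p<p'<\Cdim Z$. Put $q'=p'/(p'-1)<q$ and $M_l=M_{p',l}$. There is a $\kappa>0$ such that infinitely many $l$ satisfy
$$M_l>0\quad\hbox{and}\quad M_l\ge\kappa M_j\ \hbox{ for all }2\le j\le l.$$
Indeed, take $\kappa=1$ if the sequence is unbounded. Otherwise take $\kappa=\limsup M_l/(2\sup M_l)$, which is positive by Theorem \ref{crit}. Choose such an $l\ge k+9$. Then choose a cell $c$, of level $n$, with $\Mod_{p'}(c,m)\ge M_l/2$, where $m=n+l$.

We use the usual duality between modulus and probability measures (see \cite{AP16}). Let $f\ge0$ run over the unit ball of $\ell^{p'}(Z_m)$, and $\eta$ over the measures on crossings of $c$ at level $m$. By the minimax theorem,
$$\Mod_{p'}(c,m)^{-1/p'}=\max_f\min_\eta\sum_yf(y)\,\eta[\{y\}]=\min_\eta\Big(\sum_y\eta[\{y\}]^{q'}\Big)^{1/q'}.$$
So we may choose $\eta$ with
$$(A)\qquad\sum_{y\in Z_m}\eta[\{y\}]^{q'}\le(M_l/2)^{-q'/p'}.$$
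The crossings are chains of the required kind. It remains to bound the sum. The first step is a dual form of the submultiplicativity argument of M. Bourdon and Kleiner \cite{BoK13}, applied, as in \cite{EB24}, to balls of different sizes.

\begin{claim}\label{pack}
Let $\mathcal F$ be a set of cells with levels in $[n+2,m-2]$ such that the balls $3B_b$, $b\in\mathcal F$, are pairwise disjoint. Then $\sum_{b\in\mathcal F}\eta[B_b]^{q'}\le(2/\kappa)^{q'/p'}$.
\end{claim}

\begin{proof}
A crossing of $c$ has diameter greater than $4r_b$. If it meets $B_b$, it therefore contains a crossing of $b$ at level $m$, possibly traversed backwards. Let $f_b$ realize $\Mod_{p'}(b,m)$, which is at most $M_l/\kappa$. Then
$$\eta[B_b]\le\sum_{y\in Z_m\cap 3B_b}f_b(y)\,\eta[\{y\}]\le(M_l/\kappa)^{1/p'}\Big(\sum_{y\in Z_m\cap 3B_b}\eta[\{y\}]^{q'}\Big)^{1/q'}.$$
Raise to the power $q'$, sum over $b$, and use $(A)$.
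\end{proof}

\begin{claim}\label{weak}
For $t>0$ let $\mathcal S_t$ be the set of cells $b$ with level in $[n+2,m-9]$ and $\eta[B_b]\ge t$. Then $|\mathcal S_t|\lesssim t^{-q'}$, with a constant independent of $k$ and $t$.
\end{claim}

\begin{proof}
Let $b=(y,j)\in\mathcal S_t$ and $r=2^{-j}$. A crossing of $c$ that meets $B_b$ also leaves $2B_b$, and its steps are shorter than $r/128$. So it meets both shells
$$\{1.1r\le\rho(y,\cdot)\le1.2r\}\quad\hbox{and}\quad\{1.8r\le\rho(y,\cdot)\le1.9r\}.$$
At most $N$ balls of level $j+6$ meet $2B_b$, where $N$ depends only on $Z$. Hence there are cells $b',b''$ of level $j+6$, whose balls meet the first and the second shell respectively, with $\eta[B_{b'}]\geq t/N$ and $\eta[B_{b''}]\ge t/N$. Their centers lie in $2B_b$ and are more than $r/2$ apart.

Build a set $\mathcal F$ by running through $\mathcal S_t$ from the highest level to the lowest. If one of $3B_{b'}$, $3B_{b''}$ is disjoint from the triple balls of all cells already in $\mathcal F$, add the corresponding cell to $\mathcal F$. Otherwise call $b$ {\it blocked}. Claim \ref{pack} gives $|\mathcal F|\lesssim t^{-q'}$. It is enough to show that the number of blocked cells is $\lesssim|\mathcal F|$. The count resembles that for well-separated pairs \cite{CK95}.

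Let $F$ be the set of centers of the cells in $\mathcal F$. Choose maximal $2^{-i}$-separated subsets $F_i$ of $F$, for $i\ge-3$, with $F_i\subset F_{i+1}$. Suppose $b=(y,j)$ is blocked. The cells that block it have radius at most $r/64$. So $F$ contains a point within $6r/64$ of the center of $b'$, and a point within $6r/64$ of the center of $b''$. These two points lie in $3B_b$ and are more than $r/4$ apart. Each is within $r/8$ of $F_{j+3}$, so $4B_b$ contains two distinct points of $F_{j+3}$. They are less than $8r$ apart, and so are not both in $F_{j-3}$.

Thus $4B_b$ contains a point of $F_{j+3}-F_{j-3}$. A given point of $F$ lies in $F_{j+3}-F_{j-3}$ for at most six values of $j$. For each $j$ it lies in $4B_b$ for boundedly many cells $b$ of level $j$. This proves the claim.
\end{proof}

Sort the cells according to the interval $(2^{-i-1},2^{-i}]$ that contains $\eta[B_b]$. By Claim \ref{weak},
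$$\sum_{j=n+2}^{m-9}E_j(\eta)\lesssim\sum_{i\ge0}2^{-iq}\,2^{(i+1)q'}\lesssim1.$$
Boundedly many balls of levels $n$ and $n+1$ meet $3B_c$, so these two levels contribute a bounded amount. Since $n+k\le m-9$, the proof is complete.
\end{proof}

\section{Inner Products in Cusped Spaces}\label{Cusped}

From now on $(G,\mathcal P)$ is a nilpotent pair and $D=D(\mathcal P)$. Let $\Gamma$ be the Cayley graph of $G$ for a finite generating set that includes generators of each $P\in\mathcal P$. Each coset $Q=gP$ has its own word metric $d_Q$. If $P$ has growth degree $\nu$, then for $t\ge1$ a ball of radius $t$ in $Q$ has $\asymp t^\nu$ points \cite{Bas72}.

The cusped space $(X,d)$ of D. Groves and J. Manning \cite{GM08} is obtained from $\Gamma$ by attaching a {\it horoball} along each coset $Q$. Its vertices are the pairs $(u,s)$ with $u\in Q$ and $s=0,1,2,\ldots$, where $(u,0)=u$. Edges join $(u,s)$ to $(u,s+1)$, and $(u,s)$ to $(v,s)$ when $0<d_Q(u,v)\le2^s$. The number $s$ is the {\it depth}. The graph $X$ is locally finite and hyperbolic, and $Z=\partial X$ is $\partial(G,\mathcal P)$. By Lemmas 3.10 and 3.26 of \cite{GM08}, the horoballs are uniformly quasiconvex and
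$$(H)\qquad d\big((u,s),(v,t)\big)\approx2\max\{s,t,\log d_Q(u,v)\}-s-t.$$
Each horoball has one limit point, its {\it center}. An infinite virtually nilpotent subgroup of $G$ either is conjugate into a member of $\mathcal P$, or has a finite index subgroup generated by a loxodromic isometry of $X$ (\cite{Tuk94}, \cite{Bow12}). So it has at most two limit points.

The inner product $(a.b)_w=\frac12(d(a,w)+d(b,w)-d(a,b))$ extends to $a,b\in X\cup Z$ (see \cite{BS07}). For some $\delta$,
$$(a.c)_w\ge\min\{(a.b)_w,(b.c)_w\}-\delta.$$
The following change of base point formula is an identity for $a,b\in X$, and so holds up to a constant for $a,b\in X\cup Z$:
$$(B)\qquad(a.b)_w\approx(a.b)_v+d(v,w)-(a.w)_v-(b.w)_v.$$
Let $\ast$ be the identity vertex. Fix a visual metric $\rho(z,z')\asymp2^{-\epsilon(z.z')_\ast}$ on $Z$, of diameter at most $1$. It is doubling (\cite{MS20}, Proposition 4.5). For $g\in G$ we have $\rho(g^{-1}z,g^{-1}z')\asymp2^{-\epsilon(z.z')_g}$. In particular each $g$ is bi-Lipschitz.

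For a cell $c=(x,n)$ of $Z$, let $w_c$ be the vertex at distance $\lfloor n/\epsilon\rfloor$ from $\ast$ on some geodesic ray from $\ast$ to $x$. The {\it depth of $c$} is the depth of $w_c$.

\begin{lemma}\label{zoom}
(i) For $z,z'\in3B_c$ we have $2^{-\epsilon(z.z')_{w_c}}\asymp\rho(z,z')/r_c$.

(ii) The number of cells $c$ for which $w_c$ lies in a given ball of radius $K$ in $X$ is bounded in terms of $K$.
\end{lemma}

\begin{proof}
For $z\in3B_c$, hyperbolicity gives $(z.w_c)_\ast\approx n/\epsilon$. Then $(B)$ gives $(z.z')_{w_c}\approx(z.z')_\ast-n/\epsilon$, which is (i). If $d(w_b,w_c)\le2K$, then the levels of $b$ and $c$ differ by a bounded amount, and by hyperbolicity their centers are at distance $\lesssim r_c$. So (ii) follows from doubling.
\end{proof}

Let $\xi_P$ be the center of the horoball over $P\in\mathcal P$. The group $P$ acts cocompactly on $Z-\{\xi_P\}$ \cite{Bow12}. Fix a compact set $K_P\subset Z-\{\xi_P\}$ whose $P$-translates cover this set. Let $\xi$ be the center of the horoball over $Q=gP$. Each $z\ne\xi$ lies in $aK_P$ for some $a\in Q$. We call any such $a$ a {\it foot} of $z$ in $Q$. It satisfies $(z.\xi)_a\approx0$.

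The estimates in the next two lemmas are of the kind used in \cite{DY05} and \cite{MS20}.

\begin{lemma}\label{horo}
There is an integer $L\ge1$ with the following property. Let $w=(y,s)$ be a vertex of the horoball over $Q$, with center $\xi$. Let $z,z'\ne\xi$ have feet $a,a'\in Q$. Put $m=\max\{s,\log d_Q(y,a)\}$ and $m'=\max\{s,\log d_Q(y,a')\}$. Then:

(i) $(z.\xi)_w\approx m-s$.

(ii) $(z.z')_w\approx m+m'-s-\log\max\{d_Q(a,a'),1\}+(z.z')_a$.

(iii) If $d_Q(a,a')\ge L$, then $(z.z')_a\approx0$.
\end{lemma}

\begin{proof}
By $(H)$, $d(a,w)\approx2m-s$ and $(w.\xi)_a\approx m$. Since $(z.\xi)_a\approx0$, one of $(z.w)_a$ and $(w.\xi)_a$ is bounded. If the second is bounded then so is $d(a,w)$. In either case
$$(z.w)_a\approx0\quad\hbox{for every vertex $w$ of the horoball.}$$
Now $(B)$ with $v=a$ gives $(z.\xi)_w\approx(2m-s)-m$, which is (i).

The displayed estimate, applied to $z'$, gives $(z'.w)_{a'}\approx0$ and $(z'.a)_{a'}\approx0$. By $(B)$,
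$$(z'.w)_a\approx d(a,a')-(w.a)_{a'}=(a'.w)_a.$$
Using $(B)$ again,
$$(z.z')_w\approx(z.z')_a+d(a,w)-(a'.w)_a=(z.z')_a+(a.a')_w.$$
Evaluating $(a.a')_w$ by $(H)$ gives (ii).

Finally, (i) applied to $z'$ and the vertex $a$ gives $(z'.\xi)_a\approx\log\max\{d_Q(a,a'),1\}$. One of $(z.z')_a$ and $(z'.\xi)_a$ is bounded, because $(z.\xi)_a$ is. For large $L$ it must be the first.
\end{proof}

The next lemma says that, away from one small set, a deep cell looks like a large ball in a peripheral subgroup.

\begin{lemma}\label{cusp}
Let $c$ be a cell of radius $r$, with $w_c=(y,s)$ in the horoball over $Q$. Put $R=2^s$, and choose a foot $\pi(z)\in Q$ for each $z$ other than the center $\xi$. There is a set $U\subset3B_c-\{\xi\}$ such that:

(i) $d_Q(y,\pi(z))\lesssim R$ for $z\in U$.

(ii) For $z,z'\in U$,
$$\max\{R\,(\rho(z,z')/r)^{1/\epsilon},\,1\}\asymp\max\{d_Q(\pi(z),\pi(z')),\,1\}.$$

(iii) Every $r/10$-chain in $3B_c$ of diameter at least $r$ has a subchain of consecutive points that lies in $U$ and has end points at least $r/10$ apart.
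\end{lemma}

\begin{proof}
Let $S=\{z\in3B_c:(z.\xi)_{w_c}>K\}$. Two points of $S$ have inner product at least $K-\delta$ at $w_c$. By Lemma \ref{zoom}(i) we can fix $K$, independently of $c$, so that $\diam S\le r/10$. Let $U=3B_c-S$.

For points of $U$, Lemma \ref{horo}(i) gives $m\approx s$, and this is (i). By Lemmas \ref{zoom}(i) and \ref{horo}(ii),
$$R\,(\rho(z,z')/r)^{1/\epsilon}\asymp\max\{d_Q(\pi(z),\pi(z')),1\}\cdot2^{-(z.z')_{\pi(z)}}.$$
The last factor is at most $1$, and is $\asymp1$ when the feet are at least $L$ apart. This gives (ii).

For (iii), take two points of the chain at least $r$ apart. One of them, $z$, is farther than $r/5$ from every point of $S$. Follow the chain from $z$ toward the other, and stop at the first point whose distance from $z$ is at least $r/10$.
\end{proof}

\begin{proposition}\label{degree}
If $P\in\mathcal P$ has growth degree $\nu$, then $\Cdim Z\ge\nu$.
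\end{proposition}

\begin{proof}
Suppose instead that $\rho'$ is quasisymmetric to $\rho$ and has Assouad dimension less than $\sigma$, where $0<\sigma<\nu$. Fix $z\in K_P$. For $h\in P$ the point $z_h=hz$ has foot $h$. Let $R\ge L$ be an integer. Choose $y\in P$ with $d_P(\ast,y)=4R$, and let $\Omega$ be the closed ball of radius $2R$ about $y$ in $P$. For $h,h'$ within $3R$ of $y$, Lemma \ref{horo} with $w=\ast$ gives
$$\rho(z_h,z_{h'})\lesssim R^{-2\epsilon}\max\{d_P(h,h'),1\}^\epsilon,$$
and the two sides are comparable if $d_P(h,h')\ge L$.

Let $\Delta$ be the $\rho'$-diameter of $\{z_h:h\in\Omega\}$. For $h\in\Omega$ let $\lambda(h)$ be the maximum of $\rho'(z_h,z_u)$ over all $u$ with $d_P(h,u)\le L$. Quasisymmetry gives the following for $h,h'\in\Omega$, with constants independent of $R$:

(a) $\rho'(z_h,z_{h'})\gtrsim\lambda(h)$ if $d_P(h,h')\ge L$.

(b) $\rho'(z_h,z_{h'})\gtrsim\Delta$ if $d_P(h,h')\ge R$.

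(c) $\lambda(h)\le t_R\Delta$, where $t_R\to0$ as $R\to\infty$.

\noindent The set $\Omega$ is a union of boundedly many $L$-separated sets. So by (a), the number of $h\in\Omega$ with $\lambda(h)\ge t\Delta$ is $\lesssim t^{-\sigma}$ for $0<t\le 1$. Summing over dyadic values of $t$ and using (c),
$$\sum_{h\in\Omega}\lambda(h)^\nu\lesssim t_R^{\nu-\sigma}\Delta^\nu.$$

Let $\ast=u_0,\ldots,u_R$ be a geodesic in $P$. If $d_P(h,y)\le R$, then (b) gives $\Delta\lesssim\sum_{i<R}\lambda(hu_i)$. Add these inequalities over all such $h$ and apply H\"older's inequality:
$$R^\nu\Delta\lesssim R\sum_{h\in\Omega}\lambda(h)\lesssim R^\nu\Big(\sum_{h\in\Omega}\lambda(h)^\nu\Big)^{1/\nu}\lesssim t_R^{1-\sigma/\nu}R^\nu\Delta.$$
This is false for large $R$.
\end{proof}

\section{Diffuse Measures on the Boundary}\label{Exist}

\begin{theorem}\label{exist}
If $D<p<\Cdim Z$, then $Z$ has a $p$-diffuse measure.
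\end{theorem}

\begin{proof}
For each $k$, let $c_k$ and $\eta_k$ be given by Theorem \ref{chains}, and let $n_k$ be the level of $c_k$.

\begin{claim}
The depths of the cells $c_k$ are bounded.
\end{claim}

\begin{proof}
Suppose not, and fix $j$. Take $k\ge\max\{j,4\}$ with $c_k$ of large depth, and use the notation of Lemma \ref{cusp} for $c_k$. We may assume that $t=2^{-j/\epsilon}R$ is at least $1$. The constants below do not depend on $j$ or $k$.

Let $\{h_1,\ldots,h_N\}$ be a maximal $t$-separated subset of $\pi(U)$. By Lemma \ref{cusp}(i) and the growth of $Q$, $N\lesssim(R/t)^D$. The sets
$$A_i=\{z\in U:d_Q(\pi(z),h_i)<t\}$$
cover $U$. By Lemma \ref{cusp}(ii) they have diameter $\lesssim2^{-j}r$. By the same estimate, the points of $U$ in a ball of radius $2^{-j}r$ have feet at mutual distances $\lesssim t$. So such a ball meets boundedly many $A_i$. Lemma \ref{compare} gives
$$\sum_i\eta_k[A_i]^q\lesssim E_{n_k+j}(\eta_k)\lesssim1.$$

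Each chain that carries mass has a subchain as in Lemma \ref{cusp}(iii). Consecutive points of the subchain have feet $\lesssim t$ apart. As $R$ is large, its end points have feet $\gtrsim R$ apart. So it meets $\gtrsim R/t$ of the sets $A_i$. By H\"older's inequality,
$$R/t\lesssim\sum_i\eta_k[A_i]\lesssim N^{1/p}\lesssim(R/t)^{D/p}.$$
Since $R/t=2^{j/\epsilon}$ and $D<p$, this fails for large $j$.
\end{proof}

So there are $g_k\in G$ at bounded distance from $w_{c_k}$. By Lemma \ref{zoom}(i),
$$\rho(g_k^{-1}z,g_k^{-1}z')\asymp2^{n_k}\rho(z,z')\quad\hbox{for }z,z'\in3B_{c_k}.$$
Let $\eta_k'$ be the image of $\eta_k$ under $g_k^{-1}$. It is carried by $C2^{-k}$-chains of diameter at least $1/C$, with $C$ independent of $k$. As $b$ runs over the cells of level $j$, the sets $g_kB_b\cap3B_{c_k}$ satisfy the hypotheses of Lemma \ref{compare} at level $n_k+j$. Hence $E_j(\eta_k')\lesssim E_{n_k+j}(\eta_k)$, and so $\sum_{j\le k}E_j(\eta_k')\lesssim1$.

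Let $\eta$ be a weak limit of a subsequence of the $\eta_k'$. Meeting an open ball is an open condition on a compact set. Hence $\eta[B_b]\le\liminf\eta_k'[B_b]$ along the subsequence, and $\sum_jE_j(\eta)<\infty$.

For $s>0$, consider the compact sets of diameter at least $1/C$ that cannot be divided into two nonempty parts more than $s$ apart. They form a closed set, which has full $\eta_k'$-measure for large $k$, and so has full $\eta$-measure. Letting $s\to0$ shows that $\eta$ is carried by continua.
\end{proof}

\section{A Dynamical Formula for Conformal Dimension}\label{Equiv}

\begin{definition}
Let a countable group $G$ act by homeomorphisms on a compact metric space, and let $\eta$ be a measure carried by continua in that space. Put
$$\phi_\alpha(g)=\eta\{\gamma:\diam g^{-1}\gamma>\alpha\}.$$
We call $\eta$ {\it $(G,p)$-diffuse} if $\sum_{g\in G}\phi_\alpha(g)^q<\infty$ for every $\alpha>0$.
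\end{definition}

By uniform continuity, equivariant homeomorphisms preserve this property. Both kinds of diffuseness are preserved by conditioning on a set of positive measure.

\begin{theorem}\label{equiv}
Let $\eta$ be a measure carried by continua in $Z$.

(i) If $\eta$ is $p$-diffuse, then it is $(G,p)$-diffuse.

(ii) If $p>D$, $\eta$ is $(G,p)$-diffuse, and $\eta$ is carried by continua of diameter at least $\beta>0$, then $\eta$ is $p$-diffuse.
\end{theorem}

\begin{proof}
(i) Fix $\alpha$. There is a $K$ such that $\diam g^{-1}\gamma>\alpha$ implies $(z.z')_g\le K-\delta$ for some $z,z'\in\gamma$. One of $z,z'$ then lies in
$$A_g=\{x\in Z:(x.\ast)_g\le K\}.$$
So $\phi_\alpha(g)\le\eta[A_g]$. Let $G_n$ be the set of $g$ with $\lfloor\epsilon\,d(\ast,g)\rfloor=n$. If $g\in G_n$ and $x\in A_g$, then $(x.g)_\ast\approx n/\epsilon$. Hence $\diam A_g\lesssim2^{-n}$. If $g,g'\in G_n$, and $A_g$ and $A_{g'}$ meet one ball of radius $2^{-n}$, then $(g.g')_\ast\approx n/\epsilon$, so $d(g,g')$ is bounded. Thus Lemma \ref{compare} applies, and $\sum_{g\in G_n}\phi_\alpha(g)^q\lesssim E_n(\eta)$. Sum over $n$.

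(ii) We may ignore the finitely many cells with $r_c\ge\beta/4$. Let $c$ be any other cell. A continuum $\gamma$ of diameter at least $\beta$ that meets $B_c$ also leaves $2B_c$. So it contains chains in $3B_c$ of diameter at least $r_c$, with steps as short as we like. We treat deep and shallow cells separately, with a threshold $s_0$ to be chosen.

Suppose $w_c=(y,s)$ with $s>s_0$, and use the notation of Lemma \ref{cusp}. The set $\pi(U)$ lies in a ball $\Omega_c\subset Q$ about $y$ of radius $\lesssim R$. Take a chain in $\gamma$ as above, with steps at most $\min\{r/10,\,rR^{-\epsilon}\}$, and pass to the subchain given by Lemma \ref{cusp}(iii). Consecutive points have feet at bounded distance. For $s_0$ large, the end points have feet at a distance that is $\gtrsim R$ and at least $2L$. So the subchain has $\gtrsim R$ distinct feet.

Each of these feet $a=\pi(z)$ is at least $L$ from the foot of one end point $z'$. By Lemma \ref{horo}(iii), $(z.z')_a\approx0$. So $\diam a^{-1}\gamma>\alpha$, for a constant $\alpha>0$ independent of $c$ and $\gamma$. Integrating over the continua that meet $B_c$,
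$$R\,\eta[B_c]\lesssim\sum_{a\in\Omega_c}\phi_\alpha(a).$$
As $|\Omega_c|\lesssim R^D$ and $R=2^s$, H\"older's inequality gives
$$\eta[B_c]^q\lesssim2^{-sq(1-D/p)}\sum_{a\in\Omega_c}\phi_\alpha(a)^q.$$
If $a\in\Omega_c$, then by $(H)$ the vertex $w_c$ is at bounded distance from the vertex $(a,s)$ of one of the $|\mathcal P|$ horoballs containing $a$. By Lemma \ref{zoom}(ii), for given $a$ and $s$ this happens for boundedly many cells. The deep cells therefore contribute at most a constant times
$$\sum_{s>s_0}2^{-sq(1-D/p)}\sum_{a\in G}\phi_\alpha(a)^q<\infty.$$

If $c$ has depth at most $s_0$, choose $g_c\in G$ within $s_0$ of $w_c$. By Lemma \ref{zoom}(i) there is an $\alpha'>0$, independent of $c$, with $\eta[B_c]\le\phi_{\alpha'}(g_c)$. By Lemma \ref{zoom}(ii) each element of $G$ is $g_c$ for boundedly many $c$. So these cells also have a finite sum.
\end{proof}

\begin{theorem}\label{formula}
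Let $(G,\mathcal P)$ be a nilpotent pair with boundary $Z$, and let $I$ be the set of $p>D(\mathcal P)$ for which $Z$ has a $(G,p)$-diffuse measure. Then $p\le\Cdim_HZ$ for every $p\in I$, and
$$\max\{1,\Cdim Z\}=\sup\big(\{D(\mathcal P)\}\cup I\big).$$
\end{theorem}

\begin{proof}
Let $p\in I$. Condition a $(G,p)$-diffuse measure on the continua of diameter at least $\beta$, for small $\beta$. Theorem \ref{equiv}(ii) and Lemma \ref{lower}(ii) give $p\le\Cdim_HZ\le\Cdim Z$. By Proposition \ref{degree}, $D\le\max\{1,\Cdim Z\}$. Conversely, $I$ contains every $p$ with $D<p<\Cdim Z$, by Theorems \ref{exist} and \ref{equiv}(i).
\end{proof}

\section{Continua and Limit Sets of Vertex Groups}\label{Tree}

In this section $G$ splits as in Theorem \ref{main}, and $T$ is the Bass-Serre tree. For a vertex or edge $\tau$ of $T$, let $G_\tau$ be its stabilizer. The limit set in $Z$ of a subgroup $V$ is $\Lambda(V)$. Let $\mathcal C\subset Z$ consist of the centers of the horoballs and the limit points of the edge stabilizers. This set is countable.

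\begin{lemma}\label{paths}
Suppose $z\in Z$ is not a center, and the sequences $a_i,b_i\in G$ both converge to $z$. Then there are paths in $\Gamma$ from $a_i$ to $b_i$ that converge uniformly to $z$ in $X\cup Z$.
\end{lemma}

\begin{proof}
Geodesics $[a_i,b_i]$ of $X$ converge uniformly to $z$. Replace each excursion into a horoball by a path in its coset. Let $H_i$ be any horoball that meets $[a_i,b_i]$, say at $u_i$. No horoball occurs infinitely often among the $H_i$, since $z$ is not its center. Only finitely many horoballs meet a given ball, so $d(\ast,H_i)\to\infty$. By quasiconvexity, $(u.u_i)_\ast\ge d(\ast,H_i)-C$ for all $u\in H_i$. So the $H_i$ converge uniformly to $z$, and hence so do the new paths.
\end{proof}

The next result is a relative version of the description of boundary points by a Bass-Serre tree in \cite{Bow98}, Proposition 1.3.

\begin{proposition}\label{vertex}
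Every continuum $\gamma\subset Z-\mathcal C$ lies in $\Lambda(G_v)$ for some vertex $v$ of $T$.
\end{proposition}

\begin{proof}
Fix a vertex $v_0$ of $T$. Define $f:\Gamma\to T$ by $f(g)=gv_0$, sending edges to geodesics. For a vertex or edge $\tau$ of $T$, let $W_\tau$ be the set of end points of those edges of $\Gamma$ whose image contains $\tau$. It is a finite union of cosets $G_\tau g$, so its limit points lie in $\Lambda(G_\tau)$. Each element of $G$ lies in only finitely many of the sets $W_\tau$.

Every $z\in Z-\mathcal C$ is a limit of elements of $G$, since a ray to $z$ leaves each horoball that it enters. Let $e$ be an edge of $T$. If $a_i,b_i\to z$, with $f(a_i)$ and $f(b_i)$ on opposite sides of $e$, then the paths of Lemma \ref{paths} meet $W_e$. This would give $z\in\Lambda(G_e)\subset\mathcal C$. So all elements of $G$ near $z$ are mapped to the same side of $e$. This side is a locally constant function of $z\in Z-\mathcal C$, and so is constant on $\gamma$. Orient $e$ toward it.

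No vertex of $T$ has two outgoing edges, because the sides they point to would be disjoint. Follow the orientation from $v_0$. There are two cases.

\medskip
\noindent{\bf Case 1.} We reach a vertex $v$ with no outgoing edge.

Let $z\in\gamma$, and let $a_i\in G$ converge to $z$. If $f(a_i)=v$, put $b_i=a_i$. Otherwise an edge at $v$ separates $f(a_i)$ from $v$. That edge points to $v$, so we can choose $b_i=a_j$ with $j>i$ and $f(a_j)$ on the same side as $v$. In either case every path in $\Gamma$ from $a_i$ to $b_i$ meets $W_v$. By Lemma \ref{paths}, $z\in\Lambda(G_v)$.

\medskip
\noindent{\bf Case 2.} We follow an infinite ray $e_1,e_2,\ldots$.

We show this is impossible. Take distinct points $z,z'\in\gamma$. By Lemma \ref{paths} there is an infinite path in $\Gamma$ that starts at $\ast$ and converges to $z$. It meets each $W_{e_n}$, say at $u_n$. An element of $G$ lies in only finitely many $W_{e_n}$, so $u_n\to z$. In the same way there are $u_n'\in W_{e_n}$ with $u_n'\to z'$. The geodesics $[u_n,u_n']$ all meet a fixed ball. Pass to a subsequence with $e_n=g_ne$ for one edge $e$.

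If $G_e$ is finite or contains a loxodromic, then $W_e$ is quasiconvex. All the sets $W_{e_n}=g_nW_e$ then meet a fixed ball, which is impossible. Otherwise $W_e$ lies in a bounded neighborhood of a horoball $H$, and all the $g_nH$ meet a fixed ball. One of them occurs infinitely often, and both $z$ and $z'$ are its center. This is again a contradiction.
\end{proof}

Let $V$ be a vertex stabilizer that is not virtually nilpotent. The edge groups are finitely generated and, being elementary, relatively quasiconvex. Hence $V$ is finitely generated and relatively quasiconvex (\cite{BW13}, Lemma 4.9; see also \cite{HH23}). We use two consequences, from \cite{Hru10}, \S\S6, 7 and 9.

(Q1) The infinite groups $V\cap gPg^{-1}$, with $g\in G$ and $P\in\mathcal P$, form finitely many $V$-conjugacy classes. The group $V$ is hyperbolic relative to a set $\mathcal P_V$ of representatives, the {\it induced structure}, and $\partial(V,\mathcal P_V)$ is $V$-equivariantly homeomorphic to $\Lambda(V)$.

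(Q2) For each $K$ there is a $\mu$ such that every point of depth at most $K$ on a geodesic with end points in $V$ is within $\mu$ of $V$.

In particular $(V,\mathcal P_V)$ is a nilpotent pair, and $D(\mathcal P_V)\le D(\mathcal P)$.

\begin{lemma}\label{sub}
A measure carried by continua in $\Lambda(V)$ is $(V,p)$-diffuse if and only if it is $(G,p)$-diffuse.
\end{lemma}

\begin{proof}
The sum over $V$ is part of the sum over $G$, which gives one direction. For the other, fix $\alpha$ and suppose $\phi_\alpha(g)>0$. Two points of $\Lambda(V)$ then have bounded inner product at $g$. So $g$ is at bounded distance from a geodesic with end points in $V$. By (Q2), $g$ is at bounded distance from $V$. Thus $\phi_\alpha$ is supported on finitely many cosets $Vg_1,\ldots,Vg_N$. By uniform continuity of the maps $g_i^{-1}$ there is an $\alpha'>0$ with $\phi_\alpha(hg_i)\le\phi_{\alpha'}(h)$ for all $h\in V$ and all $i$. Raise to the power $q$ and sum.
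\end{proof}

\section{The Dimension Formulas}\label{Proof}

\begin{proof} {\bf (Of Theorem \ref{main})}
We first bound $\Cdim Z$ from below. Proposition \ref{degree} gives $D\le\Cdim Z$, and monotonicity gives $\Cdim\Lambda(V_i)\le\Cdim Z$. Suppose $D<p<\Cdim\partial(V_i,\mathcal P_i)$. Since $D(\mathcal P_i)\le D$, Theorems \ref{exist} and \ref{equiv}(i) give a $(V_i,p)$-diffuse measure on $\partial(V_i,\mathcal P_i)$. Move it to $\Lambda(V_i)$ by (Q1). It is $(G,p)$-diffuse by Lemma \ref{sub}, so $p\le\Cdim Z$ by Theorem \ref{formula}. Hence $\Cdim\partial(V_i,\mathcal P_i)\le\Cdim Z$.

For the upper bound, suppose $D<p<\Cdim Z$. Theorem \ref{exist} gives a $p$-diffuse measure on $Z$. By Lemma \ref{lower}(i), almost every continuum misses $\mathcal C$. By Proposition \ref{vertex}, almost every continuum lies in one of the countably many sets $\Lambda(G_v)$. Choose $v$ for which this has positive probability, and condition on that event. We obtain a $p$-diffuse measure $\eta$ carried by continua in $\Lambda(G_v)$.

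As $\Lambda(G_v)$ is infinite, $G_v=gV_ig^{-1}$ for some $i$ and $g$. Since $g$ is bi-Lipschitz, Lemma \ref{lower}(ii) gives $p\le\Cdim\Lambda(V_i)$. By Theorem \ref{equiv}(i), $\eta$ is $(G,p)$-diffuse, and so is its image under $g^{-1}$. By Lemma \ref{sub} and (Q1), $\partial(V_i,\mathcal P_i)$ has a $(V_i,p)$-diffuse measure. Since $p>D(\mathcal P_i)$, Theorem \ref{formula} gives $p\le\Cdim\partial(V_i,\mathcal P_i)$. Both forms of the formula follow.
\end{proof}

\begin{proof} {\bf (Of Theorem \ref{indep})}
Let $\mathcal P_0$ and $\psi:Z_0\to Z$ be as in Theorem \ref{pinch}, where $Z_0=\partial(G,\mathcal P_0)$. Then $D(\mathcal P_0)=D(\mathcal P)=D$. We first compare $Z_0$ with $Z$.

Suppose $D<p<\Cdim Z_0$, and take a $(G,p)$-diffuse measure on $Z_0$. The map $\psi$ has finite fibers, so it sends continua to continua. It is equivariant and uniformly continuous, so the image measure is $(G,p)$-diffuse. By Theorem \ref{formula}, $p\le\Cdim Z$.

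Now suppose $D<p<\Cdim Z$, and take a $p$-diffuse measure $\eta$ on $Z$. By Lemma \ref{lower}(i), almost every $\gamma$ misses the parabolic points. Then $\psi$ restricts to a continuous bijection from the compact set $\psi^{-1}(\gamma)$ to $\gamma$, so $\psi^{-1}(\gamma)$ is a continuum. The map $\gamma\mapsto\psi^{-1}(\gamma)$ is upper semicontinuous, hence Borel. It carries $\eta$ to a measure $\eta_0$ on continua in $Z_0$.

For $\alpha>0$, the continua in $Z_0$ of diameter at least $\alpha$ form a compact set, and $\psi$ collapses none of them to a point. So their images have diameter greater than some $\alpha'>0$. Thus $\diam g^{-1}\psi^{-1}(\gamma)>\alpha$ implies $\diam g^{-1}\gamma>\alpha'$. As $\eta$ is $(G,p)$-diffuse, so is $\eta_0$, and $p\le\Cdim Z_0$. Both $\max\{1,\Cdim Z\}$ and $\max\{1,\Cdim Z_0\}$ are at least $D$, so we have shown that they are equal.

Finally, the conjugates of the members of $\mathcal P_0$ are exactly the maximal virtually nilpotent subgroups of $G$ that are not virtually cyclic. This description does not mention $\mathcal P$. So $\mathcal P$ and $\mathcal P'$ give the same $\mathcal P_0$ up to conjugacy, and the same $Z_0$ up to equivariant homeomorphism \cite{Bow12}. By Theorem \ref{formula}, they give the same value of $\max\{1,\Cdim Z_0\}$.
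\end{proof}

\begin{proof} {\bf (Of Theorem \ref{haus})}
Theorem \ref{formula} gives $\Cdim Z\le\max\{D,\Cdim_HZ\}$. The reverse inequality follows from Proposition \ref{degree} and $\Cdim_HZ\le\Cdim Z$.
\end{proof}

\section{The Hausdorff Dimension Question}\label{Q}

Suppose some $\partial(V_i,\mathcal P_i)$ has conformal dimension greater than $D(\mathcal P)$. Then Theorems \ref{main} and \ref{formula} show that $\Cdim_H\partial(G,\mathcal P)$ is the largest of the numbers $\Cdim_H\partial(V_i,\mathcal P_i)$. Otherwise they give only $\Cdim_H\partial(G,\mathcal P)\le D(\mathcal P)$. We used $p>D(\mathcal P)$ in Theorems \ref{exist} and \ref{equiv}(ii), and we do not know what happens below this threshold. The lower bound of Proposition \ref{degree} comes from a countable set, so it has no bearing on Hausdorff dimension.

\begin{question}
Under the hypotheses of Theorem \ref{main}, is $\max\{1,\Cdim_H\partial(G,\mathcal P)\}$ the largest of $1$ and the numbers $\Cdim_H\partial(V_i,\mathcal P_i)$?
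\end{question}

\end{document}
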